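\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setenumerate[1]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Short proofs for Dini potentials and beyond]{Failure of typical periodic optimization and freezing thresholds: short proofs for Dini potentials and beyond}
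\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Jiang, Li, and Sun. The failure of the Typical Periodic Optimization (TPO) Conjecture for Dini potentials is derived from an explicit solution of the cohomological equation over the golden rotation. The sharp thresholds for freezing and for super-exponential suppression are derived from two partition function estimates. The aperiodic subshift on which freezing occurs can be taken to be the ternary sixth-power-free shift.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives short proofs of two theorems of Jiang, Li, and Sun \cite{JLS26} on how the regularity of a potential governs its ground states. The first concerns Dini potentials, and includes a counterexample to the Typical Periodic Optimization (TPO) Conjecture. The terminology is recalled in Subsection~\ref{ss:notation}.

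\begin{theorem*}[Ergodic optimization for Dini potentials]
Equip the full shift $\Sigma=\{0,1\}^{\N}$ with the metric $d_2$, and let $\omega$ be a Dini modulus with $\omega(1)>0$.
\begin{enumerate}
\item No potential in $H^\omega(\Sigma)$ admits super-exponential suppression or a freezing phase transition.
\item A generic $\phi\in H^\omega(\Sigma)$ has a unique maximizing measure. The equilibrium states of $\beta\phi$ converge to it as $\beta\to+\infty$, and they satisfy a large deviation principle.
\item For suitable $\omega$, there is a nonempty open subset of $H^\omega(\Sigma)$ none of whose members has a periodic maximizing measure.
\end{enumerate}
\end{theorem*}

We obtain (i) from Theorems~\ref{t:A}~(i) and~\ref{t:C}, (ii) from Theorem~\ref{t:A}~(ii)(iii), and (iii) from Theorem~\ref{t:B}. The second theorem says exactly how far statement~(i) extends.

\begin{theorem*}[Freezing thresholds]
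Fix a modulus $\omega$, and consider all $\omega$-continuous potentials over all mixing expanding covering maps of compact metric spaces.
\begin{enumerate}
\item None of them admits super-exponential suppression if and only if $\omega$ is Dini.
\item None of them admits a freezing phase transition if and only if $\omega$ is weak log-log Dini.
\end{enumerate}
\end{theorem*}

Full shifts are mixing expanding covering maps, so (i) is given by Theorems~\ref{t:A}~(i) and~\ref{t:D}, and (ii) by Theorems~\ref{t:C} and~\ref{t:E}. No result of \cite{JLS26} is used in the proofs.

\subsection{Backgrounds}

Yuan and Hunt \cite{YH99} conjectured that a typical Lipschitz potential over a uniformly hyperbolic system is maximized on a periodic orbit, and Contreras \cite{Co16} proved this for expanding maps. The TPO Conjecture \cite[Conjecture~7.3]{Je19} predicts the same for other spaces of regular potentials. The counterexample of \cite{JLS26} is a neighborhood of the \emph{plateau potential} $-\omega(d_2(\,\cdot\,,K))$, where $K$ is the Fibonacci subshift. Its proof decomposes periodic orbits at the accidents of Bruin and Leplaideur \cite{BL15}, and then compares flows on the Rauzy graphs at the bi-special scales.

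Two other works on the stability of Sturmian ground states are close to our approach. G{\l}odkowski and Mi\k{e}kisz \cite{GM24} used badly approximable rotations to prove stability against a restricted class of periodic configurations, for slowly decaying lattice interactions. Huang, Jenkinson, Xu, and Zhang \cite{HJXZ26} disproved TPO for Lipschitz potentials on Sturmian beta-shifts by solving the cohomological equation on the Sturmian subshift. We also start from that equation. In their setting the one non-Lipschitz direction among its solutions is controlled by the constraint defining the beta-shift. On the full shift we control the solution by an induction on scales.

Freezing at a fixed point goes back to Hofbauer \cite{Ho77}. Freezing at the Fibonacci subshift was established in \cite{BL15}. Chazottes, Kucherenko, and Quas \cite{CKQ25} treated general subshifts, and excluded freezing under summable variations. The exact thresholds are due to \cite{JLS26}.

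\subsection{Stability of aperiodic ground states}

The following precise statements correspond to Theorems~A--E of \cite{JLS26}.

\begin{thmx}[Zero-temperature limits]\label{t:A}
Let $T\colon X\to X$ be a mixing expanding covering map, $\omega$ a Dini modulus, and $\phi\in H^\omega(X)$. Let $\mu_\beta$ be the equilibrium state of $\beta\phi$.
\begin{enumerate}
\item Every nonempty open set $U$ satisfies $\liminf_{\beta\to+\infty}\beta^{-1}\log\mu_\beta(U)>-\infty$.
\item If $\phi$ has a unique maximizing measure $\mu$, then $\mu_\beta\to\mu$ in the weak$^*$ topology, and $\{\mu_\beta\}$ satisfies a large deviation principle.
\item The maximizing measure is unique for generic $\phi\in H^\omega(X)$ if $H^\omega(X)$ is dense in $C(X)$, and also if $(X,T)=(\Sigma,\sigma)$ and $\omega(1)>0$.
\end{enumerate}
\end{thmx}

For $\alpha>0$, put $\omega_\alpha(t)=(1-\log_2t)^{-\alpha}$ on $(0,1]$, with $\omega_\alpha(0)=0$ and $\omega_\alpha(t)=1$ for $t>1$. Thus $\omega_\alpha(2^{-n})=(n+1)^{-\alpha}$, and $\omega_\alpha$ is Dini exactly when $\alpha>1$.

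\begin{thmx}[Failure of TPO]\label{t:B}
Let $K\subseteq\Sigma$ be the Fibonacci subshift, $\mu_K$ its invariant measure, and $\alpha\in(0,2)$. Every potential in some neighborhood of $-\omega_\alpha(d_2(\,\cdot\,,K))$ in $H^{\omega_\alpha}(\Sigma)$ has the nonperiodic measure $\mu_K$ as its only maximizing measure.
\end{thmx}

\begin{thmx}[Non-freezing]\label{t:C}
If $T\colon X\to X$ is a mixing expanding covering map and $\omega$ is weak log-log Dini, then no $\phi\in H^\omega(X)$ admits a freezing phase transition.
\end{thmx}

\begin{thmx}[Super-exponential suppression]\label{t:D}
Let $\mathcal{O}$ be a periodic orbit in a subshift $X\neq\mathcal{O}$. If $\omega$ is not Dini, then $-\omega(d_2(\,\cdot\,,\mathcal{O}))$ lies in $H^\omega(X)$ and admits super-exponential suppression.
\end{thmx}

\begin{thmx}[Freezing]\label{t:E}
Let $K\subseteq\{0,1,2\}^{\N}$ be the sixth-power-free subshift, which has no periodic points. If $\omega$ is not weak log-log Dini, then $-\omega(d_2(\,\cdot\,,K))$ lies in $H^\omega(\{0,1,2\}^{\N})$ and admits a freezing phase transition with exactly one frozen state.
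\end{thmx}

\subsection{Overview of proofs}

\begin{enumerate}[leftmargin=4.2em]
\item[\textbf{Part a:}] \emph{Theorem~\ref{t:A}.} We pass to the limit in the normalized potential and read off both large deviation bounds directly. The rate function is that of Baraviera, Lopes, and Thieullen \cite{BLT06} (see \cite{BMP16} for Walters potentials on Markov shifts), and the uniqueness of the limit is the usual uniqueness of calibrated sub-actions (cf.\ \cite{Bou00}). Tropical duality, the Aubry set, and the Ma\~n\'e potential are not needed.

\smallskip
\item[\textbf{Part b:}] \emph{Theorem~\ref{t:B}.} As in \cite{JLS26}, we prove a transport estimate by bounding the discrepancies $D_n$ between an invariant measure $m$ and $\mu_K$ on cylinders of length $n$. The new ingredient is the inequality
\[
D_n\le24(n/N)^2D_{2N}+78\,m\{x:x_1\ldots x_{2N}\text{ does not occur in }K\}\qquad(n\le N),
\]
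which comes from a telescoping sum of sawtooth functions. It replaces the periodic approximation, the accidents, the bi-special words, and the Rauzy graphs. Its exponent $2$ accounts for the range $\alpha<2$.

\smallskip
\item[\textbf{Part c:}] \emph{Theorem~\ref{t:C}.} We keep from \cite{JLS26} the idea of placing a costly orbit segment at one of many positions (a similar count over positions appears in \cite{Pa22}). We carry it out by comparing the partition functions at $\beta$ and $\beta+1$. No Markov partition, return time estimate, or construction of measures is then required.

\smallskip
\item[\textbf{Part d:}] \emph{Theorem~\ref{t:E}.} We use the left-to-right parsing of words from \cite{JLS26}, but an explicit subshift takes the place of their inductive construction. The counting method of Bui and Rosenfeld \cite{BR24} bounds its complexity by $\frac32e^{hn}$, and $\frac32<2$ forces the measure of maximal entropy to be unique. Such uniqueness was proved for many power-free shifts by Pavlov \cite{Pa22} and Climenhaga \cite{Cl25}.

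\smallskip
\item[\textbf{Part e:}] \emph{Theorem~\ref{t:D}.} The same parsing shows that the pressure decays super-exponentially, and convexity does the rest. No inducing is needed.
\end{enumerate}

\subsection{Organization of the article}

Sections~\ref{s:A} to~\ref{s:D} carry out Parts a to e in order. Section~\ref{s:B}, on the failure of TPO, can be read on its own.

\subsection{Notation}\label{ss:notation}

A \emph{modulus} is a nondecreasing function $\omega\colon[0,+\infty)\to[0,+\infty)$ with $\omega(0)=\omega(0^+)=0$. For a real function $\phi$ on a compact metric space $(X,d)$, let $\|\phi\|$ be its supremum norm and $|\phi|_\omega$ the least constant $c$ with $|\phi(x)-\phi(y)|\le c\,\omega(d(x,y))$ for all $x,y$. The \emph{$\omega$-continuous} functions, those with $|\phi|_\omega<+\infty$, form the Banach space $H^\omega(X)$ with norm $\|\phi\|+|\phi|_\omega$. \emph{Generic} refers to a countable intersection of dense open sets.

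Put $\Omega(r)=\int_r^1\omega(t)t^{-1}\dd t$. We call $\omega$ \emph{Dini} if $\Omega$ is bounded on $(0,1]$, and \emph{weak log-log Dini} if $\liminf_{r\to0^+}\Omega(r)/\log\log(1/r)=0$. Fix $\lambda>1$ and $z>0$. By monotonicity, $\Omega(r)=\log\lambda\sum_{k=1}^n\omega(\lambda^{-k}z)+O(1)$ for $\lambda^{-n-1}\le r\le\lambda^{-n}$. The two conditions are therefore equivalent, respectively, to
\begin{equation}\label{e:discrete}
\sum_{k=1}^{+\infty}\omega(\lambda^{-k}z)<+\infty
\qquad\text{and}\qquad
\liminf_{n\to+\infty}\frac1{\log n}\sum_{k=1}^n\omega(\lambda^{-k}z)=0.
\end{equation}

Invariant measures are Borel probability measures. Given a continuous map $T\colon X\to X$ and a continuous potential $\phi$, write $S_n\phi=\sum_{k=0}^{n-1}\phi\circ T^k$. Let $Q$ be the maximum of $\int\phi\dd\mu$ over invariant measures; those attaining it are \emph{maximizing}. Let $P(\beta)=\sup_\mu\bigl(h_\mu(T)+\beta\int\phi\dd\mu\bigr)$ be the pressure of $\beta\phi$, and $\fE(\beta)$ the set of \emph{equilibrium states}, which attain it. All our systems are expansive, so $\fE(\beta)\ne\emptyset$ and $\htop(T)<+\infty$. For $\beta\ge0$,
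\begin{equation}\label{e:PQ}
\beta Q\le P(\beta)\le\beta Q+\htop(T).
\end{equation}

The potential admits a \emph{freezing phase transition} if, for some $\beta_c>0$, the set $\fE(\beta)$ is the same for all $\beta>\beta_c$ and differs from $\fE(\beta')$ whenever $0<\beta'<\beta_c$. The members of this set are the \emph{frozen states}. It admits \emph{super-exponential suppression} if $\liminf_{\beta\to+\infty}\beta^{-1}\log\mu_\beta(U)=-\infty$ for some nonempty open $U$ and some choice of $\mu_\beta\in\fE(\beta)$. A family $\{\mu_\beta\}$ satisfies a \emph{large deviation principle} if there is a lower semicontinuous $I\colon X\to[0,+\infty]$ such that, for all open $U$ and closed $F$,
\[
\liminf_{\beta\to+\infty}\beta^{-1}\log\mu_\beta(U)\ge-\inf_UI,
\qquad
\limsup_{\beta\to+\infty}\beta^{-1}\log\mu_\beta(F)\le-\inf_FI.
\]

For a finite alphabet $\cA$, let $\sigma$ be the shift on $\cA^{\N}$, and let $d_2(x,y)=2^{-n}$, where $n$ is the length of the longest common prefix of $x$ and $y$. We write $x|_n=x_1\ldots x_n$, and $[w]$ for the cylinder of a word $w$. The symbol $|\cdot|$ also denotes the length of a word and the cardinality of a set. In symbolic settings,
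\[
a_n=\omega(2^{-n}),\qquad A_n=a_0+\dots+a_{n-1},\qquad A_0=0.
\]
If $d_2(x,K)\ne d_2(y,K)$, then both are at most $d_2(x,y)$, as $d_2$ is an ultrametric. Hence every plateau potential is $\omega$-continuous.

\section{Zero-temperature limits for Dini potentials}\label{s:A}

We first prove a distortion lemma valid for every modulus, which is used again in Section~\ref{s:C}, and then deduce Theorem~\ref{t:A}.

\subsection{Expanding maps and distortion}

Let $T\colon X\to X$ be a \emph{mixing expanding covering map}: a topologically mixing, open, continuous surjection of a compact metric space that expands small distances by a uniform factor. Let $\phi\in H^\omega(X)$, and let $\cR_\beta f(x)=\sum_{Ty=x}e^{\beta\phi(y)}f(y)$ be the Ruelle operator. We use the following standard facts. For the first three, see \cite[Chapter~4]{PU10}.
\begin{enumerate}[label=(E\arabic*)]
\item Every point has at most $N_T<+\infty$ preimages. There are $\lambda>1$ and $\xi>0$ such that, for all $x$ and $n$, the map $T^n$ has an inverse branch $T_x^{-n}$ on $B(T^nx,\xi)$ with $d(T^kT_x^{-n}y,T^kx)\le\lambda^{k-n}d(y,T^nx)$ for $0\le k\le n$. When $d(x,y)<\xi$, these branches match $T^{-n}(x)$ bijectively with $T^{-n}(y)$.
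\item Every nonempty open set is mapped onto $X$ by some iterate of $T$. By compactness, there is $s\in\N$ with $T^sB(x,\xi)=X$ for all $x$.
\item $P(\beta)=\lim_nn^{-1}\log\cR_\beta^n\one(x)$ for all $x$. (This passes from H\"older to continuous potentials by uniform approximation.)
\item (Ruelle's theorem \cite{Wa78,FJ01}.) If $\omega$ is Dini, then $e^{-nP(\beta)}\cR_\beta^n\one$ converges uniformly to a positive function $u_\beta$, there is a probability measure $m_\beta$ with $\cR_\beta^*m_\beta=e^{P(\beta)}m_\beta$, and $\mu_\beta=u_\beta m_\beta$ is the only equilibrium state of $\beta\phi$.
\end{enumerate}
Put $\rho_n(t)=|\phi|_\omega\sum_{k=1}^n\omega(\lambda^{-k}t)$ and $V_n=1+\sum_{k=1}^n\omega(\lambda^{-k}\xi)$. By (E1),
\begin{align}
|S_n\phi(T_x^{-n}y)-S_n\phi(x)|&\le\rho_n(d(y,T^nx))&&\text{if }d(y,T^nx)<\xi,\label{e:branch}\\
|\log\cR_\beta^n\one(x)-\log\cR_\beta^n\one(y)|&\le\beta\rho_n(d(x,y))&&\text{if }d(x,y)<\xi,\ \beta\ge0.\label{e:local}
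\end{align}

\begin{lemma}[Distortion]\label{l:distortion}
For every modulus $\omega$ and every $\phi\in H^\omega(X)$, there is $C>0$ such that, for all $\beta\ge1$ and $n\ge0$,
\[
\|\log\cR_\beta^n\one-nP(\beta)\|\le C\beta V_n
\qquad\text{and}\qquad
S_n\phi\le nQ+CV_n.
\]
\end{lemma}

\begin{proof}
Let $x,y\in X$. By (E2), $y$ has a $T^s$-preimage in $B(x,\xi)$, so \eqref{e:local} gives
\[
e^{-\beta s\|\phi\|-\beta\rho_n(\xi)}\,\cR_\beta^n\one(x)\le\cR_\beta^{n+s}\one(y)\le N_T^s\,e^{\beta s\|\phi\|}\,\cR_\beta^n\one(y).
\]
Thus $\log\cR_\beta^n\one$ oscillates by at most $C\beta V_n$ for a suitable $C$. Since $(\min\cR_\beta^n\one)^k\le\cR_\beta^{nk}\one\le(\max\cR_\beta^n\one)^k$, (E3) places $nP(\beta)$ between its minimum and its maximum. This proves the first bound. It implies $\beta S_n\phi(x)\le\log\cR_\beta^n\one(T^nx)\le nP(\beta)+C\beta V_n$. Divide by $\beta$, let $\beta\to+\infty$, and use \eqref{e:PQ}.
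\end{proof}

\subsection{Large deviations}

\begin{proof}[\bf Proof of Theorem~\ref{t:A}]
By \eqref{e:discrete}, $V_n$ is bounded and $\rho_\infty(t)\to0$ as $t\to0$. For $\beta\ge1$, put
\[
v_\beta=\beta^{-1}\log u_\beta,\qquad g_\beta=\phi-P(\beta)/\beta+v_\beta-v_\beta\circ T.
\]
The family $\{v_\beta\}$ is bounded by Lemma~\ref{l:distortion} and equicontinuous by \eqref{e:local}. By (E4), for all $x\in X$, $n\in\N$, and Borel sets $E$,
\begin{equation}\label{e:g}
\sum_{Ty=x}e^{\beta g_\beta(y)}=1,
\qquad
\mu_\beta(E)=\int\sum_{y\in E,\ T^ny=z}e^{\beta S_ng_\beta(y)}\dd\mu_\beta(z).
\end{equation}

(i) Choose $n$ with $T^nU=X$. Then $\beta^{-1}\log\mu_\beta(U)\ge-n\|g_\beta\|$, and $\|g_\beta\|$ is bounded.

\smallskip
(ii) By \eqref{e:PQ}, $\int\phi\dd\mu_\beta\ge Q-\htop(T)/\beta$, so $\mu_\beta\to\mu$. Let $v$ be a uniform accumulation point of $v_\beta$ as $\beta\to+\infty$, and let $g=\phi-Q+v-v\circ T$. The first identity in \eqref{e:g} has at most $N_T$ terms, so
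\begin{equation}\label{e:calibrated}
\max_{Ty=x}g(y)=0\quad\text{for all }x\in X.
\end{equation}
In particular $g\le0$. Moreover, $\mu$ is the only invariant measure that gives $g$ integral zero.

Let $(v',g')$ be another such pair, and put $w=v-v'$. Given $x_0$, use \eqref{e:calibrated} to choose $x_{k+1}\in T^{-1}(x_k)$ with $g(x_{k+1})=0$. Then $w(x_{k+1})-w(x_k)=-g'(x_{k+1})\ge0$. Every accumulation point of the empirical measures of $(x_k)$ is invariant and gives $g$ integral zero, so it is $\mu$. Hence $w(x_0)\le\int w\dd\mu$. By symmetry equality holds, so $w$ is constant and $g'=g$. Therefore $g_\beta\to g$ uniformly.

Put $I=-\sum_{k\ge0}g\circ T^k$, a nonnegative lower semicontinuous function. For nonempty closed $F$ and each $n$, \eqref{e:g} gives $\mu_\beta(F)\le N_T^n\exp(\beta\max_FS_ng_\beta)$. So $\limsup\beta^{-1}\log\mu_\beta(F)\le\max_FS_ng$, and by compactness the right-hand side decreases to $-\inf_FI$.

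Now let $U$ be open and let $x\in U$ satisfy $I(x)<+\infty$. Then $g(T^kx)\to0$, so the empirical measures of the orbit of $x$ converge to $\mu$. Fix $z$ in the support of $\mu$ and $\delta\in(0,\xi/2)$. There are arbitrarily large $n$ with $T^nx\in B(z,\delta)$; fix one with $B(x,\lambda^{-n}\xi)\subseteq U$. By \eqref{e:branch} and the uniform continuity of $v$,
\[
S_ng\ge S_ng(x)-\varepsilon(\delta)\ge-I(x)-\varepsilon(\delta)\quad\text{on }T_x^{-n}B(z,\delta)\subseteq U,
\]
where $\varepsilon(\delta)$ is independent of $n$ and tends to $0$ with $\delta$. By \eqref{e:g},
\[
\beta^{-1}\log\mu_\beta(U)\ge-I(x)-\varepsilon(\delta)-n\|g_\beta-g\|+\beta^{-1}\log\mu_\beta(B(z,\delta)).
\]
The last two terms vanish as $\beta\to+\infty$, because $\liminf\mu_\beta(B(z,\delta))\ge\mu(B(z,\delta))>0$. Letting $\delta\to0$ proves the lower bound.

\smallskip
(iii) In a Banach space embedded continuously and densely in $C(X)$, a generic function has a unique maximizing measure \cite[Theorem~3.2]{Je06}. This gives the first case. It also gives the second if all $a_n$ are positive, since $H^\omega(\Sigma)$ then contains the locally constant functions. Otherwise, let $n\ge1$ be least with $a_n=0$, so that $H^\omega(\Sigma)$ consists of the functions of $x|_n$. The $n$-block distributions of invariant measures form the polytope of nonnegative circulations of mass one on the de Bruijn graph. Its vertices are the simple cycles, each of which comes from just one invariant measure. Outside finitely many hyperplanes, a linear functional is maximized on this polytope only at a single vertex.
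\end{proof}

\section{Failure of Typical Periodic Optimization}\label{s:B}

In this section $K\subseteq\Sigma$ is the Fibonacci subshift, the orbit closure of the fixed point of $0\mapsto01$, $1\mapsto0$. A word is \emph{legal} if it occurs in $K$. Let $\ell(x)\in\N\cup\{+\infty\}$ be the supremum of the lengths of the legal prefixes of $x$, so that $d_2(x,K)=2^{-\ell(x)}$. We prove the following form of \cite[Theorem~H]{JLS26}.

\begin{thmx}[Energy transport estimate]\label{t:F}
Suppose that a modulus $\omega$ satisfies, for some $c>0$ and $\alpha\in(0,2)$,
\begin{equation}\label{e:slow}
(n+1)^\alpha a_n\le c\,(N+1)^\alpha a_N\qquad(0\le n\le N).
\end{equation}
Then there is $C>0$ such that every invariant measure $m$ on $\Sigma$ and every $g\in H^\omega(\Sigma)$ satisfy
\[
\biggl|\int g\dd m-\int g\dd\mu_K\biggr|\le C\,|g|_\omega\int\omega(d_2(x,K))\dd m(x).
\]
\end{thmx}

\begin{proof}[\bf Proof of Theorem~\ref{t:B} from Theorem~\ref{t:F}]
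The modulus $\omega=\omega_\alpha$ satisfies \eqref{e:slow} with $c=1$. Let $\phi=-\omega(d_2(\,\cdot\,,K))+g$ with $|g|_\omega<1/C$. An invariant measure $m\ne\mu_K$ is not carried by $K$, so
\[
\int\phi\dd\mu_K-\int\phi\dd m\ge(1-C|g|_\omega)\int\omega(d_2(x,K))\dd m(x)>0.\qedhere
\]
\end{proof}

\subsection{The Fibonacci subshift and its cohomological equation}

We recall the classical description of $K$ by a rotation \cite[Chapter~2]{Lo02}. Let $\gamma=(3-\sqrt5)/2$ and $R(t)=t+\gamma$ on $\R/\Z$. Define $\pi(t)\in\Sigma$ by letting $\pi(t)_i=1$ exactly when $R^{i-1}t\in[1-\gamma,1)$, so that $\pi\circ R=\sigma\circ\pi$. Then $K$ is the closure of the image of $\pi$, and its only invariant measure $\mu_K$ is the image of Lebesgue measure. The points $0,-\gamma,\dots,-n\gamma$ cut the circle into $n+1$ arcs of the form $[a,b)$, which we call \emph{$n$-arcs}. The word $\pi(t)|_n$ is constant on each of them, and this gives a bijection between the $n$-arcs and the legal words of length $n$.

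The only arithmetic input is that
\begin{equation}\label{e:gap}
\text{every $n$-arc has length at most $6/n$.}
\end{equation}
Indeed, the convergents of $\gamma$ have Fibonacci denominators, so there is a reduced fraction $p/q$ with $n/2<q\le n$ and $|\gamma-p/q|<q^{-2}$. Each multiple of $1/q$ is then within $1/q$ of some $-j\gamma$ with $0\le j<q$, and no gap is longer than $3/q$.

The next lemma rests on the sawtooth identity familiar from the theory of bounded remainder intervals, which goes back to Hecke \cite{He22}.

\begin{lemma}[Cohomological equation]\label{l:cohomology}
Let $n\ge1$, and let $f\colon\Sigma\to[-1,1]$ depend only on $x|_n$. There is $u\colon\R/\Z\to\R$ with
\begin{equation}\label{e:cohomology}
f\circ\pi-\int f\dd\mu_K=u\circ R-u,
\end{equation}
such that $|u|\le38n$, and $u$ is affine on each $n$-arc with slope at most $2n^2$ in absolute value.
\end{lemma}

\begin{proof}
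The function $f\circ\pi$ is a right-continuous step function. Let $c_j$ be its jump at $-j\gamma$, for $0\le j\le n$. Then $|c_j|\le2$ and $\sum_jc_j=0$. Let $\psi_j(t)=\{t+j\gamma\}-\frac12$, where the braces denote the fractional part. This function is right-continuous, has mean $0$ and slope $1$, and has a single jump, equal to $-1$, at $-j\gamma$. Hence $f\circ\pi+\sum_jc_j\psi_j$ has no jumps and has slope $0$. It therefore equals its mean $\int f\dd\mu_K$.

Put $b_j=c_0+\dots+c_j$, so that $b_n=0$, and let
\[
u=\sum_{j=0}^{n-1}b_j\psi_j.
\]
Since $\psi_j\circ R=\psi_{j+1}$, we get $u\circ R-u=-\sum_{j=0}^nc_j\psi_j$, which is \eqref{e:cohomology}. On each $n$-arc, $u$ is affine with slope $\sum_{j<n}b_j$, and $|b_j|\le2n$ for $j<n$.

Let $J$ be the longest $n$-arc, whose length is at least $1/(2n)$. Subtract a constant from $u$ so that it vanishes at a point of $J$. By \eqref{e:gap}, $|u|\le12n$ on $J$. Also by \eqref{e:gap}, the points $t,Rt,\dots,R^{13n}t$ leave no gap longer than $6/(13n)<1/(2n)$, so one of them lies in $J$. By \eqref{e:cohomology}, $u$ changes by at most $2$ at each step. Thus $|u(t)|\le26n+12n$.
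\end{proof}

\subsection{Contraction of cylinder discrepancies}

Fix an invariant measure $m$ on $\Sigma$, and put
\[
D_n=\sup\biggl\{\int f\dd(m-\mu_K):f\colon\Sigma\to[-1,1]\text{ depends only on }x|_n\biggr\}\le2.
\]

\begin{prop}[Two-scale inequality]\label{p:twoscale}
For $1\le n\le N$,
\[
D_n\le24(n/N)^2D_{2N}+78\,m\{\ell<2N\}.
\]
\end{prop}

\begin{proof}
Take $f$ and $u$ as in Lemma~\ref{l:cohomology}. If $x|_N$ is legal, let $U(x)$ be the value of $u$ at the left endpoint of the corresponding $N$-arc. Otherwise let $U(x)=0$. Then $|U|\le38n$. Each $N$-arc lies in an $n$-arc, so by \eqref{e:gap} the error $e=u-U\circ\pi$ satisfies $|e|\le12n^2/N$. Define
\[
H=\frac1N\bigl(S_Nf+U-U\circ\sigma^N\bigr)-\int f\dd\mu_K.
\]
This function depends only on $x|_{2N}$, and $|H|\le2+76n/N\le78$. Since both measures are invariant,
\[
\int f\dd(m-\mu_K)=\int H\dd(m-\mu_K).
\]
By \eqref{e:cohomology}, $H\circ\pi=(e\circ R^N-e)/N$. Every legal word is a prefix of some $\pi(t)$, so $|H|\le24(n/N)^2$ on $\{\ell\ge2N\}$.

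Now split $H=H\one_{\{\ell\ge2N\}}+H\one_{\{\ell<2N\}}$. The first part depends only on $x|_{2N}$, so it contributes at most $24(n/N)^2D_{2N}$. The second vanishes on $K$, so it contributes at most $78\,m\{\ell<2N\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:F}]
Fix $\tau$ with $\max\{1,\alpha\}<\tau<2$, and an even $L\ge2$ with $96L^{-2}\le L^{-\tau}$. Proposition~\ref{p:twoscale} with $2N=Ln$ gives $D_n\le L^{-\tau}D_{Ln}+78\,m\{\ell<Ln\}$. Iterating, and using that the discrepancies are bounded, we obtain
\begin{equation}\label{e:Dn}
D_n\le78\int\sum_{k\ge0,\ L^{k+1}n>\ell}L^{-k\tau}\dd m\le C_1\int\min\{1,n/\ell\}^\tau\dd m,
\qquad C_1=\frac{78L^\tau}{1-L^{-\tau}}.
\end{equation}

We may assume $|g|_\omega\le1$, so that $g$ oscillates by at most $a_n$ on each cylinder of length $n$. Put $g_0=\min g$ and $g_n(x)=\max\{g_{n-1}(x),\,\max_{[x|_n]}g-a_n\}$. By induction, $g_n$ depends only on $x|_n$, and
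\[
g_n\le g\le g_n+a_n,\qquad0\le g_n-g_{n-1}\le a_{n-1}-a_n.
\]
Telescoping gives the standard multiscale bound (cf.\ \cite{Kl15})
\begin{equation}\label{e:multiscale}
\biggl|\int g\dd(m-\mu_K)\biggr|\le\sum_{n\ge1}(a_{n-1}-a_n)D_n.
\end{equation}
For $l\in\N$, summation by parts and \eqref{e:slow} yield
\[
\sum_{n\ge1}(a_{n-1}-a_n)\min\{n,l\}^\tau
=\sum_{n=0}^{l-1}a_n\bigl((n+1)^\tau-n^\tau\bigr)
\le\tau c\,(l+1)^\alpha a_l\sum_{j=1}^lj^{\tau-1-\alpha}
\le C_2\,l^\tau a_l,
\]
where $C_2$ is independent of $l$ because $\tau>\alpha$. Insert \eqref{e:Dn} into \eqref{e:multiscale}, and apply this bound with $l=\ell(x)$ for $x\notin K$; on $K$ the integrand vanishes. Since $a_{\ell(x)}=\omega(d_2(x,K))$, the theorem follows with $C=C_1C_2$.
\end{proof}

\begin{rem}
In \cite{JLS26} the estimate is also stated for positive moduli satisfying a ``stable condition''. These satisfy \eqref{e:slow}. To see this, let $\kappa=(1+\sqrt5)/2$, let $q_k+2$ be the $k$th Fibonacci number, and put $\Delta_k=a_{q_{k-1}+1}-a_{q_k+1}$ for $k\ge5$. The condition bounds the partial sums of $t_k=\kappa^kq_k\Delta_k$ by $\Gamma$ times their last term, for some $\Gamma>1$. Hence $t_k\le\Gamma(1-1/\Gamma)^rt_{k+r}$. As $q_k\asymp\kappa^k$, this gives $\Delta_k=O(\kappa^{\alpha r}\Delta_{k+r})$ for some $\alpha\in(0,2)$. Summing the tails gives \eqref{e:slow} along the indices $q_k+1$, and monotonicity gives it for all indices.
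\end{rem}

\section{Non-freezing for weak log-log Dini potentials}\label{s:C}

We return to the notation of Section~\ref{s:A}, and let $C$ be the constant of Lemma~\ref{l:distortion}.

\begin{proof}[\bf Proof of Theorem~\ref{t:C}]
Suppose that $\phi\in H^\omega(X)$ admits a freezing phase transition. We show that $\log n=O(V_n)$, which contradicts the second condition in \eqref{e:discrete}.

Subtract a constant so that $Q=0$. A frozen state makes $P$ affine for large $\beta$, hence constant there by \eqref{e:PQ}. Fix $\beta\ge1$ with $P(\beta)=P(\beta+1)=h$. Some invariant measure gives $\phi$ an integral $-\delta<0$, for otherwise the equilibrium states would not depend on the temperature at all. Implied constants below may depend on $\beta$ and $\delta$, but not on $n$.

Put $l=\lceil(C+|\phi|_\omega+1)V_n/\delta\rceil$. Since $V_n=o(n)$, we have $l+s\le n/2$ for all large $n$. Choose $z$ with $S_l\phi(z)\le-\delta l$, and let $W=T_z^{-l}B(T^lz,\xi)$. By \eqref{e:branch} and (E2),
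\begin{equation}\label{e:bad}
S_l\phi\le-CV_n-1\ \text{ on }W,\qquad T^{l+s}W=X.
\end{equation}
Let $J$ be the set of multiples of $l$ in $[0,n/2]$, and let $k(y)$ be the number of $j\in J$ with $T^jy\in W$. Fix $x\in X$, write $\cR=\cR_{\beta+1}$, and consider
\[
Z=\sum_{T^ny=x}k(y)\,e^{(\beta+1)S_n\phi(y)}=\sum_{j\in J}\cR^{n-j}\bigl(\one_W\,\cR^j\one\bigr)(x).
\]

For an upper bound, split the time interval $[0,n)$ into the $k(y)$ blocks $[j,j+l)$ counted by $k(y)$ and at most $k(y)+1$ remaining intervals. Lemma~\ref{l:distortion} and \eqref{e:bad} give
\[
S_n\phi(y)\le(k(y)+1)CV_n-k(y)(CV_n+1)=CV_n-k(y).
\]
Hence $k(y)e^{S_n\phi(y)}\le e^{CV_n}$, and
\[
Z\le e^{CV_n}\,\cR_\beta^n\one(x)\le e^{nh+O(V_n)}.
\]

For a lower bound, \eqref{e:bad} gives $\cR^{l+s}\one_W\ge e^{-(\beta+1)(l+s)\|\phi\|}$. Since $l+s=O(V_n)$, Lemma~\ref{l:distortion} shows that
\[
Z\ge\sum_{j\in J}\bigl(\min\cR^j\one\bigr)\bigl(\min\cR^{l+s}\one_W\bigr)\bigl(\min\cR^{n-j-l-s}\one\bigr)\ge\frac{n}{2l}\,e^{nh-O(V_n)}.
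\]
The two bounds give $n\le2l\,e^{O(V_n)}$, that is, $\log n=O(V_n)$.
\end{proof}

\section{Freezing: an explicit subshift for every modulus}\label{s:E}

We first bound the pressure of a plateau potential in terms of a list of forbidden words, and then apply the bound to the list of sixth powers.

\subsection{A pressure bound for plateau potentials}

Let $K\subseteq X\subseteq\cA^{\N}$ be nonempty subshifts, and let $\phi=-\omega(d_2(\,\cdot\,,K))$ on $X$. The pressure $P$ is continuous, nonincreasing, and at least $\htop(\sigma|_K)$. Testing $\mu\in\fE(\beta)$ in the definition of $P(\beta')$ gives
\begin{equation}\label{e:convex}
(\beta-\beta')\int\omega(d_2(x,K))\dd\mu(x)\le P(\beta')-P(\beta)\qquad(\beta'<\beta).
\end{equation}
Let $\cF$ be a set of nonempty words that do not occur in $K$. For $r\ge0$, let $G_r$ be the set of words in $\cA^r$ with no factor in $\cF$. The next lemma is a variant of the freezing criterion in \cite[Section~5]{JLS26}, and uses the same decomposition.

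\begin{lemma}[Parsing]\label{l:parsing}
Suppose that $|G_r|\le Me^{hr}$ for all $r\ge0$. If $\beta\ge0$, $p\ge h$, and
\[
\Theta(\beta,p):=M\sum_{f\in\cF}\sum_{r\ge0}\exp\bigl(-p|f|-(p-h)r-\beta(A_{|f|+r}-A_{|f|-1})\bigr)<1,
\]
then $P(\beta)\le p$.
\end{lemma}

\begin{proof}
Read $w\in\cA^n$ from the left, and cut as soon as the current piece ends with a member of $\cF$. This writes $w=z_1f_1\cdots z_kf_kz$, where $f_i\in\cF$, and the possibly empty words $z_i$ and $z$ have no factor in $\cF$.

Consider a piece $z_if_i$ with $|z_i|=r$. Its suffixes of lengths $|f_i|,\dots,|f_i|+r$ do not occur in $K$. If a point begins with a word of length $j$ that does not occur in $K$, then $\phi\le-a_{j-1}$ at that point. Since $\phi\le0$ everywhere, the piece contributes at most $-(A_{|f_i|+r}-A_{|f_i|-1})$ to $S_n\phi$ on $[w]$.

Once the pieces are chosen, the length of $z$ is determined, and $|G_{|z|}|e^{-p|z|}\le M$. Summing over the words $w$ of length $n$ occurring in $X$, we get
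\[
e^{-pn}\sum_w\,\sup_{[w]\cap X}e^{\beta S_n\phi}\le M\sum_{k\ge0}\Theta(\beta,p)^k<+\infty.
\]
By the variational principle, the sum over $w$ has exponential growth rate $P(\beta)$.
\end{proof}

\subsection{The sixth-power-free subshift}

Take $X=\{0,1,2\}^{\N}$ and $\cF=\{u^6:u\text{ a nonempty word}\}$. The \emph{sixth-power-free subshift} $K$ consists of the right halves of the bi-infinite sequences with no factor in $\cF$. It is closed, satisfies $\sigma K=K$, and contains no periodic point. We have
\begin{equation}\label{e:small}
\sum_{f\in\cF}|f|\,2^{-|f|}=\sum_{j\ge1}6j\Bigl(\frac3{64}\Bigr)^j=\frac{1152}{3721}<\frac13.
\end{equation}

\begin{prop}[The freezing subshift]\label{p:subshift}
The subshift $K$ is nonempty, its entropy $h$ lies in $[\log2,\log3)$, and $|G_n|\le\frac32e^{hn}$ for all $n\ge0$. It has exactly one measure of maximal entropy.
\end{prop}

\begin{proof}
The two counting steps are those of \cite{BR24}; we repeat them for completeness. First, $|G_{n+1}|\ge2|G_n|$ by induction. Indeed, a one-letter extension of a word of $G_n$ either lies in $G_{n+1}$ or has the form $zf$ with $f\in\cF$ and $z\in G_{n+1-|f|}$. The induction hypothesis and \eqref{e:small} then give
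\[
|G_{n+1}|\ge3|G_n|-\sum_{f\in\cF}2^{1-|f|}|G_n|\ge2|G_n|.
\]
Second, suppose that $v\in G_n$, $v'\in G_{n'}$, and $vv'\notin G_{n+n'}$. Then some $f\in\cF$ straddles the junction, with $i$ letters in $v$, where $0<i<|f|$. For given $f$ and $i$ there are at most $|G_{n-i}||G_{n'-|f|+i}|\le2^{-|f|}|G_n||G_{n'}|$ such pairs. By \eqref{e:small},
\[
\tfrac23|G_n||G_{n'}|\le|G_{n+n'}|\le|G_n||G_{n'}|.
\]
By Fekete's lemma, $h=\lim n^{-1}\log|G_n|$ exists and $e^{hn}\le|G_n|\le\frac32e^{hn}$. We have $h\ge\log2$, and $h<\log3$ because $|G_6|<3^6$.

By compactness, $K$ is nonempty, and for each $k$ there is $t$ such that the central $k$ letters of every word of $G_{k+2t}$ form a word occurring in $K$. If $K$ has $N_k$ words of length $k$, then $N_k\le|G_k|$ and $|G_{jk+2t}|\le9^tN_k^j$ for all $j$. Hence $\htop(\sigma|_K)=h$.

A measure of maximal entropy exists by expansivity. If it were not unique, there would be two ergodic ones $\nu_1\ne\nu_2$, and so a Borel set $E$ with $\nu_1(E)=1$ and $\nu_2(E)=0$. Let $\nu=(\nu_1+\nu_2)/2$, let $\cQ=\{E,K\smallsetminus E\}$, and let $\cP_n$ be the partition of $K$ into cylinders of length $n$. We have $H_{\nu_i}(\cP_n)\ge nh$ by subadditivity. Also $H_\nu(\cQ\mid\cP_n)\to0$, since the $\cP_n$ increase to the Borel $\sigma$-algebra. Therefore
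\[
\log2+nh\le H_\nu(\cQ)+H_\nu(\cP_n\mid\cQ)=H_\nu(\cP_n)+H_\nu(\cQ\mid\cP_n)\le\log\tfrac32+nh+o(1),
\]
which is impossible.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:E}]
The second condition in \eqref{e:discrete} fails. So all $a_n$ are positive, and there is $c>0$ with $A_n\ge c\log(n+1)$ for all $n\ge1$. By Proposition~\ref{p:subshift}, Lemma~\ref{l:parsing} is available with $M=\frac32$ and $p=h\ge\log2$. Since $A_n=o(n)$,
\[
\Theta(2/c,h)\le\frac32\sum_{j\ge1}\Bigl(\frac3{64}\Bigr)^je^{2A_{6j-1}/c}\sum_{r\ge0}(r+1)^{-2}<+\infty.
\]
Each term of $\Theta(\beta,h)$ decreases to $0$ as $\beta\to+\infty$. By dominated convergence, $\Theta(\beta,h)<1$ for large $\beta$, and then $P(\beta)=h$.

Let $\beta_c=\min\{\beta\ge0:P(\beta)=h\}$, which is positive because $P(0)=\log3>h$. Let $\nu$ be the measure of maximal entropy of $K$. For $\beta>\beta_c$, inequality \eqref{e:convex} with $\beta'=\beta_c$ shows that every equilibrium state is carried by $K$, so $\fE(\beta)=\{\nu\}$. For $\beta<\beta_c$ we have $P(\beta)>h$, so $\nu\notin\fE(\beta)$.
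\end{proof}

\section{Super-exponential suppression beyond Dini regularity}\label{s:D}

It remains to apply Lemma~\ref{l:parsing} to a periodic orbit, with $p$ exponentially small in $\beta$.

\begin{proof}[\bf Proof of Theorem~\ref{t:D}]
Let $K=\mathcal{O}$. Choose $q\ge2$ so that the points of $\mathcal{O}$ have distinct prefixes of length $q-1$, and let $\cF$ be the set of words of length $q$ that do not occur in $\mathcal{O}$. In a word with no factor in $\cF$, any $q-1$ consecutive letters determine the next one. Thus $|G_r|\le M=|\cA|^q$, and we may take $h=0$.

The series in \eqref{e:discrete} diverges, so all $a_n$ are positive and $A_n\to+\infty$. Given $b>0$, choose $r_0$ with $A_{q+r_0}-A_{q-1}\ge2b$. For $\beta\ge0$ put $p=e^{-b\beta}\le1$, so that $\sum_{r\ge0}e^{-pr}\le2/p$. Splitting the sum over $r$ at $r_0$ gives
\[
\Theta(\beta,p)\le M|\cF|\bigl(r_0e^{-\beta a_{q-1}}+2e^{-b\beta}\bigr),
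\]
which tends to $0$. By Lemma~\ref{l:parsing}, $0\le P(\beta)\le e^{-b\beta}$ for all large $\beta$.

Since $X\ne\mathcal{O}$, the open set $U=\{x\in X:d_2(x,\mathcal{O})>2^{-j}\}$ is nonempty for some $j$, chosen independently of $b$. By \eqref{e:convex}, for large $\beta$ every $\mu\in\fE(\beta)$ satisfies
\[
a_j\,\mu(U)\le P(\beta-1)-P(\beta)\le e^{-b(\beta-1)}.
\]
As $b$ was arbitrary, $\beta^{-1}\log\sup_{\mu\in\fE(\beta)}\mu(U)\to-\infty$.
\end{proof}

\end{document}
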